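\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\li}{li}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{The number of popular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prime is called popular if, for some $x$, it is a most frequent value of the largest prime factor of the integers in $[2,x]$. McNew, who introduced these primes, proved that a positive proportion of primes are not popular. His computations suggested that most primes are not popular, and that every vertex of the convex hull of the prime number graph is popular. We prove unconditionally that the popular primes have relative density zero and a convergent reciprocal sum. Any zero-free half-plane for $\zeta(s)$ places their number up to $y$ between two powers of $y$ with exponents in $(0,1)$; the Riemann hypothesis gives the exponents $1/3$ and $5/6$, up to logarithms. Assuming the prime number theorem in short intervals, we also prove that every sufficiently large vertex of the convex hull is popular.
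\end{abstract}
\maketitle

\section{Introduction}

Let $P(n)$ be the largest prime factor of $n$. The most frequent value of $P(n)$ on $[2,x]$ was studied by De Koninck \cite{DK}, whose work shows that any such value $p$ satisfies
\begin{equation}\label{mode}
 \log p\sim\sqrt{\tfrac12\log x\log\log x}\qquad(x\to\infty).
\end{equation}
De Koninck and Sweeney \cite{DKS} observed that the frequency oscillates near its peak. McNew \cite{McN} later sharpened \eqref{mode} to an asymptotic formula for $p$ itself.

Following McNew, we say that $p$ is \emph{popular on $[2,x]$} if the counting function
\[
 F(x,p)=\#\{2\le n\le x:\ P(n)=p\}
\]
is maximal at $p$, and that $p$ is \emph{popular} if this happens for some $x$. Put
\[
 M(y)=\#\{p\le y:\ p\text{ is popular}\}.
\]
The results of \cite{McN} give, for some $c>0$ and all large $y$,
\[
 \frac{(\log y)^{3/2}}{(\log\log y)^{1/2}}\ll M(y)\le(1-c)\pi(y).
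\]
We know of no later improvement of either bound.

The computations in \cite{McN} raised two questions. The first is whether almost all primes fail to be popular. The second concerns the \emph{convex primes} of Pomerance \cite{Pom}, the primes $p_n$ for which $(n,p_n)$ is a vertex of the convex hull of all the points $(j,p_j)$. Every convex prime in the range of the computations is popular, and one may ask whether this persists.

Our first theorem settles the first question.

\begin{theorem}\label{T1}
There is a constant $c>0$ such that, with $\mathcal L(y)=(\log y)^{3/5}(\log\log y)^{-1/5}$, we have for large $y$
\[
 e^{c\mathcal L(y)}\ll M(y)\ll y\,e^{-c\mathcal L(y)}.
\]
In particular, the popular primes have density zero among the primes, and the sum of their reciprocals converges.
\end{theorem}

A zero-free half-plane turns both estimates into power bounds.

\begin{theorem}\label{T2}
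Let $\frac12\le\Theta<1$, and suppose that $\zeta(s)\ne0$ for $\operatorname{Re}s>\Theta$. Put $\kappa=\frac23(1-\Theta)$. Then, for an absolute constant $C$ and all large $y$,
\[
 y^{\kappa}(\log y)^{-4}\ll M(y)\ll y^{1-\kappa/2}(\log y)^{C}.
\]
\end{theorem}

The hypothesis with $\Theta=7/8$ is a theorem of the recent preprint \cite{OAI}, and gives the exponents $1/12$ and $23/24$. The Riemann hypothesis gives $1/3$ and $5/6$; a formal proof of it has been announced by Alp\"oge, as reported in \cite[\S6.2]{Guo}. We have not checked these works, and Theorem \ref{T1} uses neither. We do not determine the true exponent of $M(y)$.

Our answer to the second question is conditional.

\begin{theorem}\label{T3}
Assume Conjecture \ref{SI} below. Then every sufficiently large convex prime is the only popular prime on some interval $[2,x]$.
\end{theorem}

All three theorems come from a local expansion of $\log F(x,p)$, accurate enough to compare a popular prime with each nearby competitor. It reduces the problem to the geometry of the points $(p,\pi(p))$.

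Throughout, $\Delta(t)=\pi(t)-\li(t)$, and $\omega(K)=\sup_K\Delta-\inf_K\Delta$ for an interval $K$. Trivially $\omega(K)\le|K|+1$ if $K\subset[3,\infty)$. The variables $y$ and $Y$ are always sufficiently large, and $o(1)$ refers to their tending to infinity.

\section{Smooth numbers and primes in short intervals}

Let $\Psi(z,y)$ count the positive integers up to $z$ with no prime factor above $y$. We extend $F$ to real $t\ge2$ by
\[
 F(x,t)=\Psi(x/t,t).
\]
If $q$ is the largest prime not exceeding $t$, then $F(x,t)\le F(x,q)$. Hence a prime popular on $[2,x]$ maximizes $F(x,t)$ over all real $t\ge2$. Put
\[
 \beta(x,y)=\frac{\log x\,\log\log y}{(\log y)^2}.
\]
By \eqref{mode} (see also \cite[Theorem 1.1]{McN}),
\begin{equation}\label{bal}
 \beta(x,p)=1+o(1)\quad\text{if $p$ is popular on $[2,x]$.}
\end{equation}

Let $\rho$ be Dickman's function, so that $u\rho'(u)=-\rho(u-1)$ and $\rho(u)=u^{-u+o(u)}$. Put $R_j=\rho^{(j)}/\rho$. For fixed $j$ and large $u$,
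\begin{equation}\label{rho}
 R_j(u)=(-\xi(u))^j\bigl(1+O_j(1/u)\bigr),
\end{equation}
where $\xi(u)\sim\log u$ is the positive root of $e^\xi=1+u\xi$; see \cite[Chapter III.5]{Ten}. Also $\rho$ is log-concave, so $R_1'\le0$; see \cite[Lemma 1 and its proof]{Hil}.

Saias \cite{Sai} proved that there are real constants $a_0=1,a_1,a_2,\dots$ such that, for fixed $k$,
\begin{equation}\label{saias}
 \Psi(z,y)=z\rho(u)\Biggl\{\sum_{j=0}^k\frac{a_jR_j(u)}{(\log y)^j}
 +O_k\biggl(\Bigl(\frac{\log u}{\log y}\Bigr)^{k+1}\biggr)\Biggr\}.
\end{equation}
Here $u=\log z/\log y$, and we need only the range $k+2\le u\le\log y$.

We use the prime number theorem in the Vinogradov--Korobov form
\begin{equation}\label{pnt}
 \Delta(t)\ll t\,e^{-c_0\mathcal L(t)}\qquad(c_0>0).
\end{equation}
The following standard conjecture is needed only for Theorem \ref{T3}.

\begin{conjecture}\label{SI}
There is a positive $\delta<1/3$ such that, for every $A>0$,
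\[
 \Delta(y+h)-\Delta(y)\ll_A h(\log y)^{-A}\qquad(y^\delta\le h\le y).
\]
\end{conjecture}

This estimate is expected for every $\delta>0$. The Riemann hypothesis implies it for $\delta>1/2$.

\section{Lemmas}

We begin with the local expansion. Its proof occupies the last section.

\begin{lemma}\label{key}
There is an absolute positive integer $D$ with the following property. Let $L=\log y$ and $\frac12\le\beta(x,y)\le2$. There are real numbers $a,b,c$, depending only on $x,y$ and continuous in $x$, such that
\[
 a=(\beta(x,y)+o(1))L
\]
and, for $t=ye^\eta$ with $|\eta|\le L^{-D}$,
\begin{align*}
 \log\frac{F(x,t)}{F(x,y)}={}&a\,\frac{\Delta(t)-\Delta(y)}{y}+b\eta+c\eta^2\\
 &+O\biggl(L^D\Bigl(|\eta|^3+\frac{|\eta|\omega}{y}+\frac{\omega^2}{y^2}\Bigr)+\frac1{y^3}\biggr).
\end{align*}
Here $\omega$ is the oscillation of $\Delta$ on the closed interval between $y$ and $t$.
\end{lemma}

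From now on $E=D+2$. The next lemma controls $F$ at larger distances and identifies $b$ and $c$.

\begin{lemma}\label{smooth}
For each large $x$ there is a function $G=G_x$ with the following properties.

\textup{(i)} Uniformly for large $\tau$ with $\frac13\le\beta=\beta(x,e^\tau)\le3$,
\begin{gather*}
 \log F(x,e^\tau)=G(\tau)+O(\tau^{-3E}),\qquad G'(\tau)=\beta-1+o(1),\\
 G''(\tau)\le-\frac{2\beta+o(1)}{\tau},\qquad |G''(\tau)|+|G'''(\tau)|\ll1.
\end{gather*}

\textup{(ii)} In Lemma \ref{key} we have $b=G'(L)+O(L^{-E-2})$. If $|\eta|\le L^{-E}$ and $|t-y|\ge\frac12$, then
\begin{equation}\label{local}
\begin{split}
 \log\frac{F(x,t)}{F(x,y)}={}&a\,\frac{\Delta(t)-\Delta(y)}{y}+b\eta+\frac{G''(L)}2\eta^2\\
 &+O\Bigl(\frac{\eta^2}{L^2}+\frac{L^D|\eta|\omega}{y}\Bigr).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $u=u(\tau)=(\log x)/\tau-1$, so that $u\sim\beta\tau/\log\tau$. Define
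\[
 G(\tau)=\log x-\tau+\log\rho(u)+\log\sum_{j=0}^{3E}\frac{a_jR_j(u)}{\tau^j}.
\]
The first assertion of (i) follows from \eqref{saias}.

We have $R_j'=R_{j+1}-R_jR_1$, and the main terms from \eqref{rho} cancel in this expression. By induction, every fixed derivative of $R_j$ of positive order is $O(u^{-1}(\log u)^{O(1)})$. Also
\[
 u'=-\frac{u+1}{\tau}=-\frac{\beta}{\log\tau},\qquad
 u''=\frac{2\beta}{\tau\log\tau},\qquad u'''\ll\tau^{-2}.
\]
So the first three derivatives of the last term of $G$ are $O(\tau^{-3/2})$. The first two derivatives of $\log\rho(u(\tau))$ are
\[
 R_1u'=\beta+o(1),\qquad
 R_1'\,(u')^2+R_1u''\le R_1u''=-\frac{2\beta+o(1)}\tau,
\]
and its second and third derivatives are bounded. This proves (i).

For (ii), take $\eta=\pm L^{-E}$ in Lemma \ref{key}. By \eqref{pnt}, the terms involving $\Delta$ or $\omega$ are smaller than any fixed power of $1/L$. Comparing with the Taylor expansion of $G$, we obtain for both signs
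\[
 b\eta+c\eta^2=G'(L)\eta+\tfrac12G''(L)\eta^2+O(L^{D-3E}).
\]
Hence $b=G'(L)+O(L^{-E-2})$ and $c=\frac12G''(L)+O(L^{-2})$. In the range stated in (ii) we have $L^D|\eta|^3\le\eta^2L^{-2}$, $\omega\ll y|\eta|$ and $y^{-3}\ll\eta^2L^{-2}$. This gives \eqref{local}.
\end{proof}

For the rest of this section, and in Sections 4 and 5, put $L=\log Y$. If $T\ge2$ is a power of $2$, let $\mathcal P_T$ be the partition of $(Y,2Y]$ into $T$ half-open intervals of equal length. For $J\in\mathcal P_T$, let $J^*$ be the closed interval with the same centre and three times the length. We call $J$ \emph{good} if
\[
 \omega(J^*)\le Y/T^2.
\]

We count popular primes by sorting the chords between them according to their rational slopes. This device is familiar from work on the prime number graph \cite{Pom,McN2,KMPS}.

\begin{lemma}\label{count}
Let $\frac12L^{E+1}\le T\le Y^{1/2}$. Any $R$ good intervals of $\mathcal P_T$ together contain $O(L^EY\sqrt R/T)$ popular primes.
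\end{lemma}

\begin{proof}
Put $H=Y/T$. Let $J$ be good, and let $p\in J$ be popular on $[2,x]$. By \eqref{bal} we may apply \eqref{local} with $y=p$ and $t=p+h$, where $1\le|h|\le H$. Its left side is at most $0$. Since $b\ll1$, $\eta=h/p+O(h^2/p^2)$ and $\omega\ll|h|$, we obtain
\[
 \Delta(p+h)-\Delta(p)\le-\frac ba\,h+O\Bigl(\frac{L^Dh^2}{Y}\Bigr).
\]
For $h=\pm H$ the left side is at least $-H/T$, because $J$ is good. The two signs together give $|b/a|\ll L^D/T$. Therefore
\[
 \Delta(p+h)-\Delta(p)\le O(L^D|h|/T)\qquad(1\le|h|\le H).
\]

Let $p<q$ be popular primes in $J$. Applying the last inequality at $p$ and at $q$ gives $|\Delta(q)-\Delta(p)|\ll L^D(q-p)/T$. Hence the slope $\mu=(\pi(q)-\pi(p))/(q-p)$ satisfies
\begin{equation}\label{slope}
 \Bigl|\mu-\frac1{\log r}\Bigr|\ll\frac{L^D}{T}\qquad\text{for all }r\in J.
\end{equation}

We now count the pairs $p<q$ of consecutive popular primes lying in the same one of the $R$ intervals. At most $H\sqrt R$ of them have $q-p>\sqrt R$. For any other pair, write $\mu=m/n$ in lowest terms, so that
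\[
 1\le m\le n\le q-p\le\sqrt R.
\]
The derivative of $1/\log r$ has size $\asymp1/(YL^2)$ on $(Y,2Y]$. So \eqref{slope} confines all pairs with a given slope $m/n$ to one interval of length $O(L^EH)$. These pairs span non-overlapping intervals of length at least $n$, so there are $O(L^EH/n)$ of them. Summing over $m$ and $n$ gives $O(L^EH\sqrt R)$.

The number of popular primes exceeds the number of pairs by at most $R\le H\sqrt R$, and the lemma follows.
\end{proof}

In the other direction, a long gap between popular primes forces $\Delta$ to oscillate.

\begin{lemma}\label{gap}
Suppose that $J\in\mathcal P_T$ contains no popular prime. Then $J$ lies in an interval $K$ with
\[
 |K|\ll Y/L\qquad\text{and}\qquad\omega(K)\gg\frac{|K|^2}{YL^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{mode} there is a largest integer $x$ for which some prime $p$ to the left of $J$ is popular on $[2,x]$. Let $q$ be popular on $[2,x+1]$. Then $q$ lies to the right of $J$, and we take $K=[p,q]$. Since $x+1\ge q>Y$, it follows from \eqref{mode} that $\log t\sim L$ and $\beta(x,t)=1+o(1)$ throughout $K$.

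We have
\[
 F(x,q)\ge F(x+1,q)-1\ge F(x+1,p)-1\ge F(x,p)-1.
\]
Put $y=\sqrt{pq}$ and $\eta=\frac12\log(q/p)$. Then $F(x,y)\le F(x,p)$, and $F(x,p)$ exceeds any fixed power of $Y$ by \eqref{saias}. Thus
\[
 S:=\log F(x,p)+\log F(x,q)-2\log F(x,y)\ge-Y^{-3}.
\]

If $\eta>(\log y)^{-E}$, then Lemma \ref{smooth}(i) gives $S\le-\eta^2/L+O(L^{-3E})$, a contradiction. Hence $\eta\le(\log y)^{-E}$, so $y\asymp Y$ and $|K|\asymp\eta Y\ll Y/L$. Now add the two cases $t=p$ and $t=q$ of \eqref{local}. The terms containing $b$ cancel, and we get
\[
 -Y^{-3}\le S\le-\eta^2/L+O\bigl(L\,\omega(K)/Y\bigr).
\]
Since $\eta\gg1/Y$, the lemma follows.
\end{proof}

The last lemma of this section is a variant of Selberg's mean square estimate \cite{Sel}.

\begin{lemma}\label{var}
Under the hypothesis of Theorem \ref{T2}, for $2\le T\le Y^{1/2}$,
\[
 \sum_{J\in\mathcal P_T}\omega(J^*)^2\ll Y^{2\Theta}L^5=Y^{2-3\kappa}L^5.
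\]
\end{lemma}

\begin{proof}
The intervals $J^*$ lie in $I=[Y/2,3Y]$ and have bounded overlap. Let $\theta$ and $\psi$ be Chebyshev's functions. By partial summation, it is enough to prove the bound for the oscillations of $\theta(t)-t$. The function $\psi-\theta$ is nondecreasing and $O(\sqrt Y)$ on $I$, so its squared oscillations sum to $O(Y)$. We may therefore work with $\psi(t)-t$.

On $I$ the explicit formula reads
\[
 \psi(t)-t=-\sum_UZ_U(t)+O(L^2),\qquad
 Z_U(t)=\sum_{U<|\gamma|\le\min(2U,Y)}\frac{t^\varrho}{\varrho}.
\]
Here $U=1,2,4,\dots$ takes $O(L)$ values, and $\varrho$ runs over the nontrivial zeros, with ordinates $\gamma$. The error term contributes $O(TL^4)$ to our sum.

There are $O(L)$ ordinates in each unit interval, so the zeros in $Z_U$ satisfy $\sum_{\gamma,\gamma'}(1+|\gamma-\gamma'|)^{-1}\ll UL^3$. Expanding the squares and integrating gives
\[
 \int_I|Z_U|^2\ll Y^{2\Theta+1}L^3/U,\qquad
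 \int_I|Z_U'|^2\ll Y^{2\Theta-1}L^3U.
\]
For real $v,w$ we have $(v-w)^2\le2\bigl|v|v|-w|w|\bigr|$. Since $Z_U$ is real, its squared oscillation on $J^*$ is therefore at most $4\int_{J^*}|Z_UZ_U'|$. By Cauchy's inequality the sum of this over $J$ is $O(Y^{2\Theta}L^3)$. A second application of Cauchy's inequality, to the sum over $U$, completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Put $W=e^{c_0\mathcal L(Y)}$. By \eqref{pnt} we have $\omega([Y/2,3Y])\ll Y/W$. Choose a power of two $T\asymp W^{1/3}$.

Every interval of $\mathcal P_T$ is then good. Lemma \ref{count} with $R=T$ gives
\[
 M(2Y)-M(Y)\ll L^EYW^{-1/6}.
\]
Summing over dyadic intervals proves the upper bound. The convergence of the reciprocal sum follows by partial summation.

Suppose that some $J\in\mathcal P_T$ contains no popular prime. Lemma \ref{gap} then gives
\[
 Y/T\le|K|\ll LYW^{-1/2},
\]
which is false for large $Y$. Hence $M(2Y)\ge T\gg W^{1/3}$, and this proves the lower bound. \qed

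\section{Proof of Theorem \ref{T2}}

We first prove the upper bound. Let $T_0$ be the largest power of $2$ not exceeding $Y^\kappa$. By \eqref{pnt}, all intervals of $\mathcal P_T$ are good when $T\le L^{E+1}$. For each member of $\mathcal P_{T_0}$, select the shortest good interval containing it among the partitions $\mathcal P_T$ with $T\le T_0$. The selected intervals cover $(Y,2Y]$, and each has $T\ge\frac12L^{E+1}$.

Let $N_T$ be the number selected from $\mathcal P_T$. If $T<T_0$, each of them has a half which is not good. So Lemma \ref{var} gives
\[
 N_T\ll T^4Y^{-3\kappa}L^5.
\]
This also holds for $T=T_0$, since $N_{T_0}\le T_0\asymp Y^\kappa$. By Lemma \ref{count}, with $T$ running over powers of $2$,
\[
 M(2Y)-M(Y)\ll\sum_{T\le T_0}L^{E+3}\,Y^{1-3\kappa/2}\,T\ll L^{E+3}Y^{1-\kappa/2}.
\]
A dyadic summation gives the upper bound.

For the lower bound, choose a power of two $T_1\asymp Y^\kappa L^{-4}$. Suppose that $J\in\mathcal P_{T_1}$ contains no popular prime, and let $K$ be given by Lemma \ref{gap}. Take the power of two $T$ with $Y/(2T)<|K|\le Y/T$; then $2\le T\le T_1$. The interval $J_1\in\mathcal P_T$ containing $J$ satisfies $K\subset J_1^*$, and so
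\[
 \omega(J_1^*)\gg\frac{Y}{T^2L^2}.
\]
By Lemma \ref{var} there are $O(T^4Y^{-3\kappa}L^9)$ such intervals $J_1$ in $\mathcal P_T$. Each contains $T_1/T$ members of $\mathcal P_{T_1}$. The number of members of $\mathcal P_{T_1}$ without a popular prime is therefore
\[
 \ll T_1\sum_{T\le T_1}T^3Y^{-3\kappa}L^9\ll T_1L^{-3}.
\]
Thus $M(2Y)\ge T_1/2$ for large $Y$, and the theorem is proved. \qed

\section{Proof of Theorem \ref{T3}}

Let $p$ be a large convex prime, and put $L=\log p$. Let $\mathcal Q$ be the set of primes $q\ne p$ with $|\log(q/p)|\le L^{-E}$. For $q\in\mathcal Q$ write
\[
 h_q=q-p,\qquad \mu_q=\frac{\pi(q)-\pi(p)}{h_q},
\]
and let $\omega_q$ be the oscillation of $\Delta$ between $p$ and $q$.

Since $p$ is convex, $\mu_q>\mu_r$ whenever $q<p<r$. These slopes are rational numbers with denominators dividing $h_q$ and $h_r$, so
\begin{equation}\label{angle}
 \mu_q-\mu_r\ge\frac1{|h_qh_r|}\qquad(q<p<r).
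\end{equation}

Suppose for the moment that $\frac12\le\beta(x,p)\le2$, and that the coefficients of Lemma \ref{key} at $y=p$ satisfy $|b/a|\le L^{-3}$. Then
\begin{gather*}
 \Delta(q)-\Delta(p)=\Bigl(\mu_q-\frac1L\Bigr)h_q+\Bigl(\frac12+o(1)\Bigr)\frac{h_q^2}{pL^2},\\
 \frac ba\,p\log\frac qp=\frac ba\,h_q+O\Bigl(\frac{h_q^2}{pL^3}\Bigr),\qquad
 \frac{G''(L)}{2a}\le-\frac{1+o(1)}{L^2}.
\end{gather*}
Thus the concavity of $G$ outweighs the quadratic term coming from $\li$. Multiplying \eqref{local} by $p/a$, we obtain
\begin{equation}\label{compare}
 \frac pa\log\frac{F(x,q)}{F(x,p)}\le\Bigl(\mu_q-\frac1L+\frac ba\Bigr)h_q+|h_q|e_q,
\end{equation}
where, for a suitable absolute constant $C_1$,
\[
 e_q=\frac{C_1L^D\omega_q}{p}-\frac{|h_q|}{4pL^2}.
\]
Note that $e_q$ does not depend on $x$.

We claim that $e_q+e_r<\mu_q-\mu_r$ for all $q,r\in\mathcal Q$ with $q<p<r$. Put $H=\max(|h_q|,|h_r|)$, and fix $\delta'$ with $\delta<\delta'<1/3$.

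If $H\le p^{\delta'}$, then $e_q+e_r\le O(L^DH/p)=o(H^{-2})$, and the claim follows from \eqref{angle}. If $H>p^{\delta'}$, then Conjecture \ref{SI}, with the trivial bound for subintervals shorter than $(2p)^\delta$, gives $\omega_q+\omega_r\ll HL^{-D-3}$. In this case $e_q+e_r<0$, and the claim follows again.

Consequently there is a real number $\lambda$ such that
\begin{equation}\label{lambda}
 \mu_r+e_r<\lambda<\mu_q-e_q\qquad(q,r\in\mathcal Q,\ q<p<r).
\end{equation}
By \eqref{pnt}, there are primes $q$ on both sides of $p$ with $|h_q|\asymp pL^{-E-1}$, and they satisfy $\mu_q=1/L+O(L^{-E-3})$ and $|e_q|\ll L^{-E-3}$. Hence $\lambda=1/L+O(L^{-E-3})$.

We can now choose $x$. The ratio $b/a$ is continuous in $x$. It is $(-1+o(1))/L$ when $\beta(x,p)=\frac12$, and $(\frac12+o(1))/L$ when $\beta(x,p)=2$. So for some intermediate $x$ we have
\[
 b/a=1/L-\lambda.
\]
For this $x$, \eqref{compare} and \eqref{lambda} show that $F(x,q)<F(x,p)$ for every $q\in\mathcal Q$. Moreover $b\ll L^{-E-2}$, so Lemma \ref{smooth} gives $G'(L)\ll L^{-E-2}$ and $\beta(x,p)=1+o(1)$.

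Finally, let $p^*$ be any prime popular on $[2,x]$, and put $\eta=\log(p^*/p)$. By \eqref{mode} we have $\log p^*\sim L$. Lemma \ref{smooth}(i) therefore gives
\[
 0\le\log\frac{F(x,p^*)}{F(x,p)}\le-\frac{\eta^2}{2L}+O\bigl(|\eta|L^{-E-2}+L^{-3E}\bigr).
\]
This forces $|\eta|\le L^{-E}$. Since $p^*\notin\mathcal Q$, we conclude that $p^*=p$. \qed

\section{Proof of Lemma \ref{key}}

Hildebrand and Tenenbaum \cite{HT} and Saias \cite{Sai} evaluated $\Psi(z,y)$ by contour integration of
\[
 \zeta(s,y)=\prod_{p\le y}(1-p^{-s})^{-1}.
\]
More recently, Gorodetsky \cite{Gor} described how the error term of the prime number theorem enters $\Psi(z,y)$. We use the same method, but compare two nearby values of $\Psi$ on one contour. The primes below $y$ then enter only through the coefficients $a,b,c$.

We need two results from \cite{HT}. Write $s=\sigma+iv$ and $z=x/y$, and let $\alpha>0$ solve
\[
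 \sum_{p\le y}\frac{\log p}{p^\alpha-1}=\log z.
\]
In our range, Theorems 1 and 2 of \cite{HT} give
\begin{equation}\label{saddle}
 z^\alpha\zeta(\alpha,y)\asymp\Psi(z,y)\sqrt{\log z\log y}\ll L^2\,\Psi(z,y).
\end{equation}
Lemma 6 of \cite{HT}, a consequence of the Vinogradov--Korobov region, gives for fixed $A$
\begin{equation}\label{vk}
 \sum_{n\le y}\frac{\Lambda(n)}{n^s}=\frac{y^{1-s}}{1-s}+O_A(L),
\end{equation}
uniformly for $1/L\le1-\sigma\le A(\log L)/L$ and $|v|\le y^A$.

\begin{proof}[Proof of Lemma \ref{key}]
Put
\[
 \sigma_0=1-\frac{20\log L}{L},\qquad V_0=L^{20}=y^{1-\sigma_0},\qquad V_1=y^{10}.
\]
Since $\frac12\le\beta(x,y)\le2$, we have
\begin{equation}\label{sizes}
 z^{\sigma_0}\le zy^{-10}L^{20},\qquad \Psi(z,y)=zy^{-\beta(x,y)+o(1)}\ge zy^{-3}.
\end{equation}
The sum defining $\alpha$ is $O(L)$ at $1-1/L$ and is $\gg L^{20}$ at $\sigma_0$, whereas $\log z\asymp L^2/\log L$. Hence $\sigma_0<\alpha<1-1/L$.

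Suppose that $\sigma_0\le\sigma\le1-1/L$ and $V_0\le|v|\le V_1$. The function $-(\zeta'/\zeta)(s,y)$ differs from the sum in \eqref{vk} by $O(1)$, so it is $O(L)$. On the line $\sigma=1-1/L$, Mertens' theorem gives $|\log\zeta(s,y)|\le\log L+O(1)$. Integrating horizontally, we obtain
\begin{equation}\label{zeta}
 |\zeta(s,y)|\le L^{O(1)}\qquad(\sigma_0\le\sigma\le\alpha,\ V_0\le|v|\le V_1).
\end{equation}

Let $t=ye^\eta$ with $|\eta|\le L^{-60}$. Define
\[
 g_s(r)=-\log(1-r^{-s}),\qquad X(s)=\sum_{y<p\le t}g_s(p)-s\eta,
\]
where for $t<y$ the sum means $-\sum_{t<p\le y}$. Then
\[
 \zeta(s,t)(x/t)^s=\zeta(s,y)z^se^{X(s)}.
\]
For $\sigma_0\le\sigma\le1$, the sum in $X(s)$ has $O(y|\eta|+1)$ terms, each of size $O(L^{20}/y)$. So $|e^{X(s)}|\ll1$ in this strip.

Apply Perron's formula to $\Psi(x/t,t)$ on the line $\sigma=\alpha$, truncated at height $V_1$. Estimating the terms with $n\asymp z$ trivially and using \eqref{saddle}, we find that the truncation error is
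\[
 \ll\frac{z^\alpha\zeta(\alpha,y)}{V_1}+\frac{z\log V_1}{V_1}+1\ll zy^{-9}.
\]
Move the two pieces with $V_0\le|v|\le V_1$ to the line $\sigma=\sigma_0$. By \eqref{sizes} and \eqref{zeta}, the new vertical pieces and the horizontal pieces at $v=\pm V_1$ contribute $O(zy^{-9})$. Hence
\begin{equation}\label{contour}
 F(x,t)=\frac1{2\pi i}\int_\Gamma\zeta(s,y)z^se^{X(s)}\frac{ds}s+O(zy^{-9}),
\end{equation}
where $\Gamma$ is the polygonal path through
\[
 \sigma_0-iV_0,\quad\alpha-iV_0,\quad\alpha+iV_0,\quad\sigma_0+iV_0.
\]
The same argument gives \eqref{contour} with $\Psi(z/y,y)$ on the left and $y^{-s}$ in place of $e^{X(s)}$.

For $\phi$ holomorphic in $\sigma>0$, put
\[
 \langle\phi\rangle=\int_\Gamma\zeta(s,y)z^s\phi(s)\frac{ds}s\bigg/\int_\Gamma\zeta(s,y)z^s\frac{ds}s.
\]
By \eqref{contour} with $t=y$, the denominator is $2\pi i\,\Psi(z,y)(1+O(y^{-6}))$. On the vertical part of $\Gamma$ we have $|\zeta(s,y)z^s|\le z^\alpha\zeta(\alpha,y)$. On the horizontal parts, \eqref{zeta} gives $|\zeta(s,y)z^s|\le L^{O(1)}z^\alpha$. Thus \eqref{saddle} yields
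\begin{equation}\label{mean}
 |\langle\phi\rangle|\le L^{O(1)}\sup_\Gamma|\phi|.
\end{equation}
It follows that
\begin{equation}\label{ratio}
 \frac{F(x,t)}{F(x,y)}=\langle e^X\rangle+O(y^{-5}),\qquad
 \frac{\Psi(z/y,y)}{\Psi(z,y)}=\langle y^{-s}\rangle+O(y^{-5}).
\end{equation}

It remains to expand $X$ on $\Gamma$. There $|s|\ll L^{20}$, so $g_s'(r)\ll L^{40}/y^2$ for $r\asymp y$. Partial summation gives
\[
 \sum_{y<p\le t}g_s(p)=\int_0^\eta k_s(w)\,dw+g_s(y)\bigl(\Delta(t)-\Delta(y)\bigr)+O\Bigl(\frac{L^{40}|\eta|\omega}{y}\Bigr),
\]
where $k_s(w)=ye^wg_s(ye^w)/(L+w)$. For $|w|\le1$ and $j\le2$ we have $k_s^{(j)}(w)\ll L^{20(j+1)}$. Put
\[
 A_0(s)=yg_s(y),\qquad A_1(s)=k_s(0)-s,\qquad A_2(s)=\tfrac12k_s'(0),
\]
and write
\[
 d=\frac{\Delta(t)-\Delta(y)}y,\qquad
 \mathcal R=|\eta|^3+\frac{|\eta|\omega}y+\frac{\omega^2}{y^2}.
\]
Then $X=A_0d+A_1\eta+A_2\eta^2+O(L^{60}\mathcal R)$. Since $|d|\le\omega/y\ll|\eta|+1/y$, we have $X\ll1$ on $\Gamma$, and
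\[
 e^X=1+A_0d+A_1\eta+\bigl(A_2+\tfrac12A_1^2\bigr)\eta^2+O(L^{O(1)}\mathcal R).
\]

Insert this in \eqref{ratio} and use \eqref{mean}. All the exponents $O(1)$ are absolute. So if $D$ is a sufficiently large absolute constant and $|\eta|\le L^{-D}$, the first ratio in \eqref{ratio} is $1+o(1)$. Taking its logarithm gives the stated expansion, with
\[
 a=\langle A_0\rangle,\qquad b=\langle A_1\rangle,\qquad
 c=\bigl\langle A_2+\tfrac12A_1^2\bigr\rangle-\tfrac12b^2.
\]

These numbers are real, by symmetry under complex conjugation. By Cauchy's theorem, the integrals defining them depend on $\Gamma$ only through its endpoints, which are independent of $x$. Hence $a,b,c$ are continuous in $x$.

Finally, $A_0(s)=y^{1-s}+O(L^{40}/y)$ on $\Gamma$. With $u=\log z/L$, formulas \eqref{ratio}, \eqref{saias} and \eqref{rho} give
\[
 a=\frac{y\,\Psi(z/y,y)}{\Psi(z,y)}+o(1)\sim\frac{\rho(u-1)}{\rho(u)}=-uR_1(u)\sim u\log u\sim\beta(x,y)L.
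\]
This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DK} J.-M. De Koninck, \emph{On the largest prime divisors of an integer}, in: Extreme Value Theory and Applications, Kluwer, 1994, 447--462.

\bibitem{DKS} J.-M. De Koninck and J. P. Sweeney, \emph{On the unimodal character of the frequency function of the largest prime factor}, Colloq. Math. \textbf{88} (2001), 159--174.

\bibitem{Gor} O. Gorodetsky, \emph{Smooth integers and de Bruijn's approximation $\Lambda$}, arXiv:2212.01949.

\bibitem{Guo} Y. Guo, \emph{The Waring--Goldbach problem in short intervals under the Generalized Riemann Hypothesis}, arXiv:2609.16048.

\bibitem{Hil} A. Hildebrand, \emph{On the number of positive integers $\le x$ and free of prime factors $>y$}, J. Number Theory \textbf{22} (1986), 289--307.

\bibitem{HT} A. Hildebrand and G. Tenenbaum, \emph{On integers free of large prime factors}, Trans. Amer. Math. Soc. \textbf{296} (1986), 265--290.

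\bibitem{KMPS} S. D. Kominers, R. Mrazovi\'c, C. Pomerance and P. Sol\'e, \emph{Lines in the prime number graph}, arXiv:2605.22752.

\bibitem{McN} N. McNew, \emph{The most frequent values of the largest prime divisor function}, Exp. Math. \textbf{26} (2017), 210--224; arXiv:1504.05985.

\bibitem{McN2} N. McNew, \emph{The convex hull of the prime number graph}, in: Irregularities in the Distribution of Prime Numbers, Springer, 2018, 125--141.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026, github.com/openai/math.

\bibitem{Pom} C. Pomerance, \emph{The prime number graph}, Math. Comp. \textbf{33} (1979), 399--408.

\bibitem{Sai} E. Saias, \emph{Sur le nombre des entiers sans grand facteur premier}, J. Number Theory \textbf{32} (1989), 78--99.

\bibitem{Sel} A. Selberg, \emph{On the normal density of primes in small intervals, and the difference between consecutive primes}, Arch. Math. Naturvid. \textbf{47} (1943), 87--105.

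\bibitem{Ten} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Grad. Stud. Math. 163, Amer. Math. Soc., 2015.

\end{thebibliography}

\end{document}
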